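\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\wkb}{\mathrm{wkb}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\title[WKB eigenvalues of the Zakharov--Shabat problem]{Optimal error bounds for the WKB eigenvalues of the Zakharov--Shabat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

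\begin{document}

\begin{abstract}
We compare the eigenvalues of the non-self-adjoint Zakharov--Shabat problem with their WKB approximations over the whole discrete spectrum. For every nonnegative integrable potential and every value of the semiclassical parameter, the sum of the errors is at most an absolute constant times the total variation of the potential. The same bound controls the radiation and the imaginary parts of any remaining eigenvalues. For absolutely continuous single-lobe potentials, the sum tends to zero in the semiclassical limit. Kim, Lee, and Lyng conjectured that the $N$ WKB eigenvalues have error $O(N^{-2})$. We find the optimal rates on their class of analytic potentials: the mean error is $o(N^{-1})$, the largest error is $o(N^{-1/2})$, and neither rate can be improved, even for entire potentials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eigenvalue problem, WKB eigenvalues}
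The subject of this paper is the Zakharov--Shabat system \cite{ZS}
\begin{equation}\label{eq:zs}
\eps\frac{\dif}{\dif x}\mathbf{w}=
\begin{bmatrix}-\mi\lambda & A(x)\\ -A(x) & \mi\lambda\end{bmatrix}\mathbf{w},
\end{equation}
where $\eps>0$ and the potential $A$ is nonnegative and integrable. By an eigenvalue we mean a number $\lambda$ with $\im\lambda>0$ for which \eqref{eq:zs} has a nonzero solution in $L^2(\RR)^2$. The system underlies the inverse spectral method for the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:nls}
\mi\eps\psi_t+\tfrac12\eps^2\psi_{xx}+|\psi|^2\psi=0,\qquad \psi(x,0)=A(x).
\end{equation}
Its eigenvalues describe the solitons in $\psi$, and its reflection coefficient $R$ describes the radiation.

The eigenvalues can rarely be computed. In their place one uses the WKB eigenvalues $\mi\tau_k^\wkb$ \cite{EJLM}. With
\[
p(x,\tau)=\sqrt{(A(x)^2-\tau^2)_+},\qquad \Phi(\tau)=\int_\RR p(x,\tau)\,\dif x,
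\]
these are defined by the Bohr--Sommerfeld rule
\begin{equation}\label{eq:bs}
\Phi(\tau_k^\wkb)=\pi\eps\left(k+\tfrac12\right),\qquad 0\le k<N:=\left\lceil\frac{\|A\|_1}{\pi\eps}-\frac12\right\rceil .
\end{equation}
The semiclassical soliton ensembles of Kamvissis, McLaughlin, \& Miller \cite{KMM} are obtained by taking $\eps=\eps_N:=\|A\|_1/(\pi N)$, adopting \eqref{eq:bs}, and setting $R=0$. Our aim is to bound the total change that this makes to the eigenvalues and the radiation.

\subsection{Known results}
Satsuma \& Yajima \cite{SY} solved \eqref{eq:zs} for the hyperbolic secant, and in that case \eqref{eq:bs} is exact. Klaus \& Shaw \cite{KS1,KS2} showed that a single-lobe potential has exactly $N$ eigenvalues $\mi\tau_k$, all purely imaginary. Kim, Lee, \& Lyng \cite{KLL} worked with analytic bell-shaped potentials (Assumption~\ref{ass:ks} below) and computed the eigenvalues for $A=\me^{-x^2}$. A least squares fit that pooled all indices $k$ led them to conjecture that
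\begin{equation}\label{eq:conj}
|\tau_k-\tau_k^\wkb|=O(N^{-2}),\qquad \eps=\eps_N,\quad N\to\infty,
\end{equation}
in agreement with formal calculations of Miller \cite{M}.

Fujii\'e \& Kamvissis \cite{FK} have since justified \eqref{eq:bs}, with remainder $O(\eps^2)$, for eigenvalues bounded away from the origin. They treat bell-shaped potentials that are analytic and decaying in a complex neighborhood of $\RR$ containing sectors; the Gaussian is one of these. Hatzizisis \& Kamvissis \cite{HK1,HK2} obtained the remainder $O(\eps^{5/3})$ for $C^4$ potentials that are $C^5$ near the maximum, and extended their analysis to finitely many humps. These papers also give estimates nearer the origin, under further hypotheses on the tails of $A$; see the recent survey \cite{FHK}. All of these estimates are asymptotic, require several derivatives, and have constants that depend on the potential. As far as we know, no error bound for the whole spectrum was available for rough potentials, or even for the full class in \cite{KLL}.

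\subsection{Main results}
Let $V$ denote the total variation of $A$. Our principal result needs no smoothness, no restriction on the number of lobes, no decay rate, and no smallness of $\eps$.

\begin{theorem}\label{thm:bv}
There is an absolute constant $C$ with the following property. Let $A\geq0$ be integrable and of bounded variation, and let $\eps>0$. Then \eqref{eq:zs} has $N$ purely imaginary eigenvalues $\mi\tau_k$, $\tau_0>\dots>\tau_{N-1}>0$, such that
\begin{equation}\label{eq:main}
\cE:=\sum_{k=0}^{N-1}|\tau_k-\tau_k^\wkb|+\sum_{\lambda\in\Lambda'}\im\lambda+\frac1{4\pi}\int_\RR\ln\big(1+|R(\lambda)|^2\big)\,\dif\lambda\le CV .
\end{equation}
Here $\Lambda'$ lists all remaining eigenvalues, with multiplicity.
\end{theorem}

The linear dependence on $V$ is sharp (Note~\ref{note:boxes}), and $\cE$ need not tend to zero with $\eps$ if $A$ has a jump (Note~\ref{note:jump}). One integrable derivative gives more.

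\begin{theorem}\label{thm:ac}
Let $0\le A\in W^{1,1}(\RR)$, and let $\eps\downarrow0$.
\begin{enumerate}
\item[(a)] The integral in \eqref{eq:main} tends to zero. So does the sum of $\im\lambda$ over all eigenvalues that are multiple or not purely imaginary.
\item[(b)] If $A$ is single-lobe, then the $\tau_k$ can be chosen so that $\cE\to0$.
\end{enumerate}
\end{theorem}

For several lobes, the counterpart of (b) is Proposition~\ref{prop:wells}. The next theorem identifies the rates that replace \eqref{eq:conj} on the class of \cite{KLL} when all indices $k$ are included.

\begin{theorem}\label{thm:rates}
Let $A$ satisfy Assumption~\ref{ass:ks}, and let $\eps=\eps_N$. As $N\to\infty$,
\begin{equation}\label{eq:rates}
\frac1N\sum_{k}|\tau_k-\tau_k^\wkb|=o(N^{-1}),\qquad \max_k|\tau_k-\tau_k^\wkb|=o(N^{-1/2}).
\end{equation}
Both rates are optimal. For every positive sequence $\delta_N\to0$, there is an entire potential $A\le\me^{-x^2}$ satisfying Assumption~\ref{ass:ks} such that, for infinitely many $N$,
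\begin{equation}\label{eq:lower}
\frac1N\sum_{k}|\tau_k-\tau_k^\wkb|>\delta_NN^{-1}\quad\text{and}\quad \max_k|\tau_k-\tau_k^\wkb|>\delta_NN^{-1/2}.
\end{equation}
\end{theorem}

As a by-product, we show in \S\ref{ssec:gauss} that the mean error for the Gaussian itself is at least $cN^{-2}\sqrt{\ln N}$.

\begin{note}[Method]
We count imaginary eigenvalues with a Pr\"ufer angle, as Elton, Levitin, \& Polterovich \cite{ELP} did for an equivalent operator pencil with $\tau/\eps$ fixed. The WKB error is then an oscillatory integral with amplitude about $|A'|/(A-\tau)$. Estimating it by absolute values loses a logarithm, even after integration in $\tau$. We remove this loss by using oscillation in $\tau$.

Averaging in the spectral parameter to justify WKB asymptotics for rough potentials is an idea of Christ \& Kiselev \cite{CK}. The reduction of the nonlinear problem to a linear integral follows Young \cite{Y} and Lyons \cite{L}, and was used in a related setting in \cite{OSTTW}. Our partition of the line is of the type introduced by Birman \& Solomyak \cite{BS}. The main new ingredient is Lemma~\ref{lem:key}, which is uniform up to arbitrarily many, arbitrarily degenerate turning points.
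\end{note}

\subsection{Plan}
In \S\ref{sec:frame} we state our assumptions and reduce the problem to the study of a counting function. Theorem~\ref{thm:bv} is proved in \S\ref{sec:bv}, and Theorem~\ref{thm:ac} in \S\ref{sec:ac}. In \S\ref{sec:analytic} we prove Theorem~\ref{thm:rates} and treat the Gaussian. We close in \S\ref{sec:discuss} with implications and open questions.

\section{Framework: counting the eigenvalues}\label{sec:frame}

\subsection{Potentials}
Throughout, $A\ge0$ is integrable, of bounded variation, and not zero almost everywhere. We put $M=\|A\|_\infty$, so that $2M\le V$. The action $\Phi$ is continuous and strictly decreasing on $[0,M]$. Since $0\le p\le A$, each value $\Phi(\tau)$ depends continuously on $A\in L^1$. We call $A$ \emph{single-lobe} if it is nondecreasing to the left of some point and nonincreasing to its right. The following hypotheses, which are those of \cite{KLL}, are used only in \S\ref{sec:analytic}.

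\begin{assume}[Analytic Klaus--Shaw potentials]\label{ass:ks}
The function $A$ is positive, even, real analytic, and single-lobe. Moreover, $A''(0)<0$ and $A(x)=O(\me^{-\alpha|x|})$ for some $\alpha>0$.
\end{assume}

\subsection{The trace inequality}
For $\im\lambda\ge0$, let $\mathbf w_\pm$ be the Jost solutions, with $\mathbf w_-\sim\me^{-\mi\lambda x/\eps}(1,0)^{\mathrm t}$ at $-\infty$ and $\mathbf w_+\sim\me^{\mi\lambda x/\eps}(0,1)^{\mathrm t}$ at $+\infty$. The function $a=\det(\mathbf w_-,\mathbf w_+)$ is analytic in the upper half plane, is continuous in its closure, and tends to $1$ at infinity. On $\RR$ it satisfies $|a|^{-2}=1+|R|^2$; see \cite{FT}. Its zeros are the eigenvalues, and multiplicity means the order of the zero. We need one half of the classical trace formula.

\begin{lemma}\label{lem:trace}
With the sum taken over all eigenvalues, counted with multiplicity,
\[
\sum_\lambda\im\lambda+\frac1{4\pi}\int_\RR\ln(1+|R|^2)\,\dif\lambda\le\frac{\|A\|_2^2}{4\eps}=\int_0^M\frac{\Phi(\tau)}{\pi\eps}\,\dif\tau .
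\]
\end{lemma}

\begin{proof}
The Neumann series reads $a(\mi y)=1+\sum_{n\ge1}(-1)^nT_n$, where $0\le T_n\le T_1^n$ and
\[
T_1=\eps^{-2}\iint_{s<x}A(s)A(x)\me^{-2y(x-s)/\eps}\,\dif s\,\dif x .
\]
Hence $-y\ln|a(\mi y)|\to\|A\|_2^2/(2\eps)$ as $y\to\infty$. The canonical factorization of the bounded analytic function $a$ gives
\[
-\ln|a(\mi y)|\ge\sum_\lambda\ln\left|\frac{\mi y-\lambda^*}{\mi y-\lambda}\right|+\frac1{2\pi}\int_\RR\frac{y\ln(1+|R(\xi)|^2)}{\xi^2+y^2}\,\dif\xi .
\]
Multiply by $y/2$ and apply Fatou's lemma. The final equality follows from $\int_0^\infty p\,\dif\tau=\pi A^2/4$.
\end{proof}

\subsection{The Pr\"ufer angle}
For $\lambda=\mi\tau$ with $\tau\ge0$, the system \eqref{eq:zs} is real. Writing a real solution as a multiple of $(\cos(\phi+\frac\pi4),-\sin(\phi+\frac\pi4))^{\mathrm t}$, we obtain
\begin{equation}\label{eq:phi}
\eps\phi'=A-\tau\cos2\phi .
\end{equation}
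We write $[f]_I$ for the increment of $f$ over an interval $I$. Uniqueness and the comparison principle give the following facts.
\begin{enumerate}
\item[(P1)] Distinct solutions never meet, and $\phi+\pi$ is a solution whenever $\phi$ is. For a given initial value, enlarging $A$ does not decrease $[\phi]_I$.
\item[(P2)] No solution crosses downward a level at which $\cos2\phi\le0$. Thus $[\phi]_I\ge-\pi/2$.
\item[(P3)] If $A\le\tau$ on $I$, the inequalities $\phi\le j\pi$ and $\phi<j\pi$, $j\in\ZZ$, are preserved as $x$ increases through $I$. Thus $[\phi]_I\le\pi$.
\end{enumerate}

Let $\phi_\pm$ be the angles of $\mathbf w_\pm$, normalized by $\phi_\pm(\pm\infty)=\pm\pi/4$, and put
\[
\Theta(\tau)=\phi_-(0)-\phi_+(0),\qquad \cN(\tau)=\left\lceil\frac{\Theta(\tau)}\pi\right\rceil,\qquad \cN^\wkb(\tau)=\left\lceil\frac{\Phi(\tau)}{\pi\eps}-\frac12\right\rceil .
\]
For $\tau>0$, the point $\mi\tau$ is an eigenvalue exactly when $\Theta(\tau)\in\pi\ZZ$. By (P1), $\cN$ is unchanged if the matching point $x=0$ is moved. The Volterra equations for $\mathbf w_\pm$ show that $\Theta$ is jointly continuous in $\tau\ge0$, $\eps>0$, and $A\in L^1$.

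Truncating $A$ and using (P2), we see that $\phi_-\ge-\pi/4$ and $\phi_+\le\pi/4$. Hence $\Theta\ge-\pi/2$ and $\cN\ge0$. Also $\Theta(0)=\|A\|_1/\eps-\pi/2$. For $\tau\ge M$, (P3) gives $\phi_-<0<\phi_+$, so $\Theta(\tau)<0$.

\begin{lemma}\label{lem:match}
There are eigenvalues $\mi\tau_k$, $\tau_0>\dots>\tau_{N-1}>0$, for which
\begin{equation}\label{eq:match}
\cE\le2\int_0^M|\cN-\cN^\wkb|\,\dif\tau+\int_0^M\Big(\frac{\Phi}{\pi\eps}-\cN^\wkb\Big)\dif\tau .
\end{equation}
Moreover, the sum of $\im\lambda$ over the distinct purely imaginary eigenvalues is at least $\int_0^M\cN\,\dif\tau$.
\end{lemma}

\begin{proof}
For $k\ge0$, let $P_k=\{\tau>0:\Theta(\tau)>k\pi\}=\{\cN>k\}$. For $k<N$, we have $\Theta(0)>k\pi>\Theta(M)$. Let $\tau_k$ be a root of $\Theta=k\pi$ nearest to $\tau_k^\wkb$.

If $\Theta(\tau_k^\wkb)>k\pi$, the open interval from $\tau_k^\wkb$ to the next root on its right lies in $P_k$. If $\Theta(\tau_k^\wkb)<k\pi$, the interval to the next root on its left is disjoint from $P_k$. In every case $|\tau_k-\tau_k^\wkb|\le|P_k\mathbin{\triangle}(0,\tau_k^\wkb)|$. Since $(0,\tau_k^\wkb)=\{\cN^\wkb>k\}$, summation gives
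\[
\sum_k|\tau_k-\tau_k^\wkb|\le\int_0^M|\cN-\cN^\wkb|\,\dif\tau .
\]
The $\tau_k$ are distinct, and putting them in decreasing order does not increase the left side. By Lemma~\ref{lem:trace}, the other two terms of $\cE$ total at most $\int_0^M\Phi/(\pi\eps)\,\dif\tau-\sum\tau_k$. As $\sum\tau_k^\wkb=\int_0^M\cN^\wkb\,\dif\tau$, we obtain \eqref{eq:match}.

For the last assertion, note that if $P_k$ is nonempty, then $\sup P_k$ is a root of $\Theta=k\pi$ and is at least $|P_k|$.
\end{proof}

\subsection{Klaus \& Shaw: single-lobe potentials}\label{ssec:ks}
\begin{theorem}[Klaus \& Shaw \cite{KS1,KS2}]\label{thm:ks}
Let $A\ge0$ be integrable, bounded, piecewise smooth, and single-lobe, and let $\eps=\eps_N$. Then \eqref{eq:zs} has exactly $N$ eigenvalues. They are simple and purely imaginary.
\end{theorem}

In this case $\tau_k$ is the only root of $\Theta=k\pi$, and $\cN(\tau)=\#\{k:\tau_k>\tau\}$. Since $\Theta-k\pi$ changes sign at $\tau_k$, this root depends continuously on $A$ in the $L^1$ norm, within this class and for fixed $N$. The same is true of $\tau_k^\wkb$.

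\section{The WKB approximation for potentials of bounded variation}\label{sec:bv}

In this section $C$ denotes absolute constants. Since $|\cN^\wkb-\Phi/(\pi\eps)|\le1/2$ and $2M\le V$, Theorem~\ref{thm:bv} follows from Lemma~\ref{lem:match} and the next estimate.

\begin{proposition}\label{prop:count}
For every $\eps>0$,
\[
\int_0^M\Big|\cN(\tau)-\frac{\Phi(\tau)}{\pi\eps}\Big|\,\dif\tau\le CV .
\]
\end{proposition}

It suffices to prove this for $A\in W^{1,1}$. Indeed, mollification does not increase $V$, and $\Theta$ and $\Phi$ converge pointwise as the mollification is removed. Because $|\cN-\Theta/\pi|\le1$, Fatou's lemma then gives the general case. We assume from now until the end of the proof that $A\in W^{1,1}$.

\subsection{The WKB angle}
On an interval where $A>\tau>0$, define $\chi$ by
\[
\tan\phi=\mu\tan\chi,\qquad \mu=\sqrt{\frac{A-\tau}{A+\tau}},
\]
on the continuous branch for which $\chi=\phi$ whenever $\phi\in\frac\pi2\ZZ$. Then $|\chi-\phi|<\pi/2$. Equation \eqref{eq:phi} says that $\eps(\tan\phi)'=A-\tau+(A+\tau)\tan^2\phi$, and therefore
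\begin{equation}\label{eq:chi}
\chi'=\frac p\eps-\kappa\sin2\chi,\qquad \kappa=\frac{\mu'}{2\mu}=\frac{\tau A'}{2p^2},\qquad |\kappa|\le\frac{|A'|}{4(A-\tau)} .
\end{equation}
With $S(x)=\eps^{-1}\int_{-\infty}^xp$, this gives the elementary bound
\begin{equation}\label{eq:crude}
\big|[\phi-S]_I\big|\le\pi+\int_I|\kappa|\,\dif x .
\end{equation}
To improve on it, observe that $D=\chi-S$ solves $D'=-\im(\me^{2\mi D}g)$ with $g=\kappa\me^{2\mi S}$. The following form of the Young--Lyons estimate reduces the problem to the integrals of $g$.

\begin{lemma}\label{lem:young}
Let $I$ be a compact interval, let $g,h\in L^1(I)$ with $h\ge0$, and put $\omega(J)=\int_Jh$. Suppose that $|\int_Jg|\le\omega(J)^{2/3}+\omega(J)$ for every interval $J\subset I$. Then every real solution of $D'=-\im(\me^{2\mi D}g)$ satisfies
\[
|[D]_I|\le C\big(\omega(I)^{2/3}+\omega(I)\big).
\]
\end{lemma}

\begin{proof}
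We may add $\eta|g|$ to $h$ and let $\eta\downarrow0$ at the end. Suppose first that $\omega(I)\le\omega_0$, where $\omega_0\le1$ is to be chosen. The least constant $K$ such that $|[D]_J|\le K\omega(J)^{2/3}$ for all $J\subset I$ is then finite.

For $J=[y,x]$, put $\Xi(J)=\me^{2\mi D(y)}\int_Jg$. If $J$ is cut into intervals $J_1,J_2$ of equal $\omega$-measure, then
\[
|\Xi(J)-\Xi(J_1)-\Xi(J_2)|\le4K\big(\omega(J)/2\big)^{4/3}.
\]
Under repeated bisection, the sums of the $\Xi$'s converge to $\int_J\me^{2\mi D}g$. Adding the errors over all generations, we get
\[
|[D]_J|\le2\omega(J)^{2/3}+CK\omega(J)^{4/3}.
\]
Thus $K\le2+CK\omega_0^{2/3}$, and $K\le4$ if $\omega_0$ is a small absolute constant. In general, cut $I$ into $\lceil\omega(I)/\omega_0\rceil$ intervals of measure at most $\omega_0$.
\end{proof}

\subsection{A partition of the line}
Starting at the origin and moving in both directions, we cut $\RR$ into consecutive closed intervals $Q_j$, called \emph{cells}, such that
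\begin{equation}\label{eq:cell}
|Q_j|^2v_jM_j=\eps^2,\qquad v_j=\int_{Q_j}|A'|\,\dif x,\quad M_j=\max_{Q_j}A .
\end{equation}
Each cell has length at least $\eps/\sqrt{VM}$. The construction can stop only if $A$ vanishes on the remaining half line, and we then take that half line as a final cell.

\begin{lemma}\label{lem:cell}
For every bounded cell, every $\tau>0$, and every solution of \eqref{eq:phi}, we have $|[\phi-S]_{Q_j}|\le C$.
\end{lemma}

\begin{proof}
If $A-\tau\ge v_j$ on $Q_j$, use \eqref{eq:crude}. Otherwise $(M_j^2-\tau^2)_+\le4v_jM_j$, so \eqref{eq:cell} gives $0\le[S]_{Q_j}\le2$. The same bound holds for the constant potential $M_j$. For that potential, \eqref{eq:crude} or (P3) gives $[\phi]_{Q_j}\le2+\pi$. By (P1) and (P2), we therefore have $-\pi/2\le[\phi]_{Q_j}\le2+\pi$ for $A$.
\end{proof}

Put
\[
b_j=v_{j-1}+v_j+v_{j+1},\qquad t_j=\min_{Q_j}A-4b_j,
\]
where a missing neighbor contributes zero, and let $b(x)=b_j$ on $Q_j$. For a given $\tau>0$, call $Q_j$ \emph{high} if $\tau<t_j$, \emph{low} if $\tau>M_j$, and \emph{critical} otherwise. The number $n_c(\tau)$ of critical cells satisfies
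\begin{equation}\label{eq:nc}
\int_0^\infty n_c\,\dif\tau\le\sum_j(v_j+4b_j)\le13V .
\end{equation}
All but finitely many cells are low, and a high cell is never adjacent to a low one. The noncritical cells therefore form at most $n_c+1$ maximal \emph{runs} of consecutive cells, each entirely high or entirely low. Also, $n_c(\tau)\ge1$ for $0<\tau<M$.

We next decompose $\kappa$. Let $\zeta_0$ be smooth with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,\infty)$. Let $\zeta_1\ge0$ be smooth and supported in $[\frac12,2]$, with $\sum_{m\in\ZZ}\zeta_1(2^{-m}s)=1$ for $s>0$. For $0<\tau<A(x)$ and $m\ge2$, define
\[
\kappa_*=\big(1-\zeta_0(\tau/A)\big)\kappa,\qquad
\kappa_m=\zeta_0(\tau/A)\,\zeta_1\Big(\frac{A-\tau}{2^mb}\Big)\kappa,
\]
and extend both by zero. On high cells $A-\tau>4b$, so there $\kappa=\kappa_*+\sum_{m\ge2}\kappa_m$. On the support of $\kappa_m(x,\cdot)$,
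\begin{equation}\label{eq:supp}
2^{m-1}b\le A-\tau\le2^{m+1}b,\qquad A\le2\tau,\qquad |\partial_\tau\kappa_m|\le\frac{C|A'|}{(A-\tau)^2}.
\end{equation}
Integrating first in $\tau$, we obtain
\begin{equation}\label{eq:sizes}
\iint\big(|\kappa_*|+|\kappa_m|\big)\,\dif\tau\,\dif x\le CV,\qquad
\iint b\,|\partial_\tau\kappa_m|\,\dif\tau\,\dif x\le C2^{-m}V .
\end{equation}

\subsection{The oscillatory estimate}
The first bound in \eqref{eq:sizes} cannot be summed over $m$. The next lemma supplies the missing decay.

\begin{lemma}\label{lem:key}
For each $m\ge2$ there is a function $h_m(x,\tau)$ with $0\le h_m\le2|\kappa_m|$ and
\begin{equation}\label{eq:hm}
\iint h_m\,\dif x\,\dif\tau\le C2^{-m/8}V
\end{equation}
such that, for every $\tau>0$ and every interval $J$ in a high run,
\begin{equation}\label{eq:control}
\Big|\int_J\kappa_m\me^{2\mi S}\,\dif x\Big|\le2^{1-m/12}\Big(\int_Jh_m\,\dif x\Big)^{2/3}+\int_Jh_m\,\dif x .
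\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step \#1 (A damped primitive).}
Let $L=2^{m/2}$ and $E(y,x)=\exp(-L\int_y^x|\kappa_m|)$. For every $z$,
\begin{equation}\label{eq:damp}
\int_{-\infty}^z|\kappa_m(y)|E(y,z)\,\dif y\le\frac1L,\qquad \int_z^\infty|\kappa_m(x)|E(z,x)\,\dif x\le\frac1L .
\end{equation}
On a high run with left endpoint $x_0$, define
\[
G(x)=\int_{x_0}^x\kappa_m(y)\me^{2\mi S(y)}E(y,x)\,\dif y,
\]
and put $G=0$ off the high runs. On each high run,
\begin{equation}\label{eq:G}
\kappa_m\me^{2\mi S}=G'+L|\kappa_m|G,\qquad |G|\le1/L,\qquad |G'|\le2|\kappa_m| .
\end{equation}
We take $h_m=(L^{-1/4}+L|G|)|\kappa_m|$. Then
\[
|[G]_J|\le2\min\Big\{\frac1L,\int_J|\kappa_m|\Big\}\le2L^{-1/3}\Big(\int_J|\kappa_m|\Big)^{2/3}\le2L^{-1/6}\Big(\int_Jh_m\Big)^{2/3},
\]
and \eqref{eq:control} follows from \eqref{eq:G}.

We shall prove that
\begin{equation}\label{eq:goal}
L\iint|\kappa_m||G|^2\,\dif x\,\dif\tau\le C2^{-m}V .
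\end{equation}
By \eqref{eq:sizes} and the Cauchy--Schwarz inequality, this implies $\iint L|G||\kappa_m|\le CL^{-1/2}V$, and hence \eqref{eq:hm}.

Multiply the identity in \eqref{eq:G} by $G^*$, take real parts, and integrate over each high run. Since $G(x_0)=0$,
\[
L\int|\kappa_m||G|^2\,\dif x\le\re\int G^*\kappa_m\me^{2\mi S}\,\dif x .
\]
Two points $y<x$ lie in the same high run exactly when $\tau<T(y,x)$, where $T(y,x)$ is the positive part of the least $t_j$ over the cells that meet $[y,x]$. (We ignore the null set of cell endpoints.) The left side of \eqref{eq:goal} is therefore at most
\begin{equation}\label{eq:pairs}
\iint_{y<x}\sgn\big(A'(y)A'(x)\big)\int_0^{T(y,x)}F\cos\varphi\,\dif\tau\,\dif y\,\dif x,
\end{equation}
where
\[
F=|\kappa_m(y)||\kappa_m(x)|E(y,x),\qquad \varphi=\frac2\eps\int_y^xp(z,\tau)\,\dif z .
\]
The integral converges absolutely by \eqref{eq:damp} and \eqref{eq:sizes}.

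\smallskip
\textbf{Step \#2 (Near pairs).}
Suppose that $x\in Q_j$, $y\in Q_{j-1}\cup Q_j$, and $\kappa_m(x,\tau)\ne0$. By \eqref{eq:supp},
\[
A(y)-\tau\ge(2^{m-1}-1)b_j\ge2^{m-2}b_j .
\]
By \eqref{eq:chi}, the integral of $|\kappa_m(y)|$ over these two cells is at most $2^{-m}$. Such pairs thus contribute at most $C2^{-m}V$ to \eqref{eq:pairs}.

\smallskip
\textbf{Step \#3 (Far pairs).}
Now suppose that at least one whole cell lies between $y$ and $x$, and write $T=T(y,x)$. On $(0,T)$, the function
\[
\nu(\tau)=-\partial_\tau\varphi=\frac2\eps\int_y^x\frac{\tau}{p(z,\tau)}\,\dif z
\]
is positive and increasing. The second mean value theorem gives $|\int_\tau^T\cos\varphi|\le2/\nu(\tau)$. The amplitude $F$ is continuously differentiable in $\tau$ and vanishes near $\tau=0$. An integration by parts therefore yields
\begin{equation}\label{eq:parts}
\Big|\int_0^TF\cos\varphi\,\dif\tau\Big|\le2\int_0^T\frac{|\partial_\tau F|}{\nu}\,\dif\tau .
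\end{equation}

We claim that, for $\tau<T$,
\begin{equation}\label{eq:freq}
\frac1{\nu(\tau)}\le3Lb(z)\quad\text{whenever $z\in[y,x]$ and $\partial_\tau\kappa_m(z,\tau)\ne0$.}
\end{equation}
Let $z\in Q_j$. One of the cells $Q_{j-1},Q_j,Q_{j+1}$ lies in $[y,x]$; call it $Q$. On $Q$ we have $A\le A(z)+b_j$, so \eqref{eq:supp} gives $A-\tau\le3L^2b_j$ and $A\le3\tau$. Thus $p^2\le12L^2b_j\tau$ on $Q$, while $|Q|\ge\eps/\sqrt{3b_j\tau}$ by \eqref{eq:cell}. The contribution of $Q$ alone to $\nu$ is then at least $1/(3Lb_j)$, which proves \eqref{eq:freq}.

Put $\gamma=b\,|\partial_\tau\kappa_m|$. We differentiate the three factors of $F$, and in each term we apply \eqref{eq:freq} at the point where the derivative falls. The result is
\[
\frac{|\partial_\tau F|}{\nu}\le3LE(y,x)\Big(\gamma(y)|\kappa_m(x)|+|\kappa_m(y)|\gamma(x)+L|\kappa_m(y)||\kappa_m(x)|\int_y^x\gamma(z)\,\dif z\Big).
\]
By \eqref{eq:damp} and the identity $E(y,x)=E(y,z)E(z,x)$, the integral of the right side over all $y<x$ is at most $9\int_\RR\gamma\,\dif z$. In view of \eqref{eq:parts} and \eqref{eq:sizes}, the far pairs contribute at most $18\iint\gamma\le C2^{-m}V$. This proves \eqref{eq:goal}.
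\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}
Write $H_m(\tau)=\int h_m\,\dif x$ and $H_*(\tau)=\int|\kappa_*|\,\dif x$. By \eqref{eq:control}, Lemma~\ref{lem:young} applies on each high run $I$ with $h=C(|\kappa_*|+\sum_mh_m)$. Hence
\[
|[\phi-S]_I|\le C\Big(1+\int_Ih\Big).
\]
On a low run, $S$ is constant and the increments of $\phi$ are at most $\pi$ in absolute value. On critical cells we use Lemma~\ref{lem:cell}.

For large $X$, we have $[S]_{[-X,X]}=\Phi/\eps$ and $|\pi\cN-[\phi_-]_{[-X,X]}|\le2\pi$. Adding all contributions gives
\begin{equation}\label{eq:pointwise}
\Big|\cN-\frac\Phi{\pi\eps}\Big|\le C\Big(n_c+H_*+\sum_{m\ge2}H_m\Big),\qquad 0<\tau<M .
\end{equation}
Integrate in $\tau$ and use \eqref{eq:nc}, \eqref{eq:sizes}, and \eqref{eq:hm}. This proves the proposition, and with it Theorem~\ref{thm:bv}. \qed

\begin{note}[Dependence on $V$]\label{note:boxes}
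Let $A$ consist of $n$ boxes of height $1$ and width $\pi\eps/8$, so that $M=1$ and $V=2n$. Fix $\delta>0$ and let $\tau\ge\delta$. While $\phi_-<0$, a box raises $\phi_-$ by at most $\pi/8$. If the gaps are long enough, each one takes any value in $[-\pi/4,-\pi/16]$ below $-3\pi/16$. Hence $-\pi/4\le\phi_-<0$ everywhere, and no such $\mi\tau$ is an eigenvalue. On the other hand, $\sum\tau_k^\wkb\ge\|A\|_2^2/(4\eps)-\frac12=\pi n/32-\frac12$. For small $\delta$, every choice of the $\tau_k$ therefore gives $\cE\ge\pi V/64-1$.
\end{note}

\section{Asymptotic analysis: absolutely continuous potentials}\label{sec:ac}

Fix $A\in W^{1,1}$. We call the components $I$ of $\{A>\tau\}$ the \emph{wells} at level $\tau$, and we apply the Bohr--Sommerfeld rule to each:
\[
\Phi_I=\int_Ip\,\dif x,\qquad N_I=\Big\lceil\frac{\Phi_I}{\pi\eps}-\frac12\Big\rceil,\qquad \cN^{\mathrm{well}}(\tau)=\sum_IN_I .
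\]

\begin{proposition}\label{prop:wells}
As $\eps\downarrow0$,
\[
\int_0^M\Big(\cN^{\mathrm{well}}-\frac\Phi{\pi\eps}\Big)\dif\tau\to0\qquad\text{and}\qquad\int_0^M|\cN-\cN^{\mathrm{well}}|\,\dif\tau\to0 .
\]
\end{proposition}

\begin{proof}
Let $\mathfrak n(\tau)=\#A^{-1}(\tau)$. Banach's indicatrix formula states that $\int f(A)|A'|\,\dif x=\int f\mathfrak n\,\dif\tau$ for Borel functions $f\ge0$. Call $\tau$ \emph{regular} if $A^{-1}(\tau)$ is finite and consists of Lebesgue points of $A'$ at which $A'\ne0$. Almost every $\tau$ is regular, because $\mathfrak n\in L^1$ and $|A(Z)|\le\int_Z|A'|$ for measurable $Z$. A regular level has $\mathfrak n(\tau)/2$ wells, and their closures are disjoint.

\smallskip
\textbf{Step \#1 (Equidistribution).}
We show that, for every bounded Borel function $f$ of period $1$,
\begin{equation}\label{eq:equi}
\int_0^M\sum_If\Big(\frac{\Phi_I}{\pi\eps}\Big)\dif\tau\to\frac V2\int_0^1f .
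\end{equation}
Enumerate the rationals as $q_1,q_2,\dots$. For $0<\tau<A(q_l)$, let $I_l(\tau)$ be the well containing $q_l$, and let $\Phi_l(\tau)$ be its action. Let $Z_l$ be the set of $\tau$ for which $q_l$ is the first rational in its well. Then $\sum_l|Z_l|=V/2$. For $\sigma<\tau$,
\[
\Phi_l(\sigma)-\Phi_l(\tau)\ge|I_l(\tau)|\,\frac{\tau^2-\sigma^2}{2M}.
\]
Hence the image under $\Phi_l$ of Lebesgue measure on $Z_l$ is absolutely continuous. The Riemann--Lebesgue lemma for periodic functions gives $\int_{Z_l}f(\Phi_l/\pi\eps)\,\dif\tau\to|Z_l|\int_0^1f$. Summing over $l$ by dominated convergence proves \eqref{eq:equi}. The choice $f(s)=\lceil s-\frac12\rceil-s$ gives the first limit in the proposition.

\smallskip
\textbf{Step \#2 (Turning points).}
Fix a regular $\tau$ and a well $I=(\alpha,\beta)$. Choose $c_-<\alpha$ and $c_+>\beta$ with $A<\tau$ on $[c_-,\alpha)\cup(\beta,c_+]$. Consider the solutions of \eqref{eq:phi} with $\phi(c_-)\in[-\pi/2,0]$. By (P2) and (P3), they stay in this interval up to $\alpha$. Put
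\[
\ell^3=\frac{\eps^2}{2\tau A'(\alpha)},\qquad x=\alpha+\ell\xi,\qquad \tan\phi=\frac{\eps}{2\tau\ell}\tan\vartheta,
\]
with $\vartheta=\phi$ whenever $\phi\in\frac\pi2\ZZ$. Then
\[
\frac{\dif\vartheta}{\dif\xi}=\frac{A-\tau}{\ell A'(\alpha)}\cos^2\vartheta+\frac{A+\tau}{2\tau}\sin^2\vartheta .
\]
The coefficients converge locally uniformly to $\xi$ and $1$. Any subsequential limit of $\vartheta$ therefore satisfies $\tan\vartheta=-Y'/Y$, where $Y''+\xi Y=0$ and $YY'\ge0$ for $\xi\le0$. Such a $Y$ is bounded at $-\infty$, so it is a multiple of $\Ai(-\xi)$. Thus the limit is unique.

For fixed $\xi>0$, we have $S(x)-S(\alpha)\to\frac23\xi^{3/2}$, and $\chi$ tends to an angle whose tangent is $-Y'/(\sqrt\xi\,Y)$. By the standard asymptotics of $\Ai$ and $\Ai'$, this angle is $\frac23\xi^{3/2}-\frac\pi4+o(1)$ as $\xi\to\infty$. The branch is fixed by the $j$th zero of $Y$, where the angle is $(j-\frac12)\pi$ and $\frac23\xi^{3/2}=(j-\frac14)\pi+o(1)$.

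Letting $\xi\to\infty$ slowly, we find points $\alpha_\eps\to\alpha$ with $(\alpha_\eps-\alpha)/\eps^{2/3}\to\infty$ and
\begin{equation}\label{eq:left}
\chi(\alpha_\eps)=S(\alpha_\eps)-S(\alpha)-\pi/4+o(1),
\end{equation}
uniformly over the solutions considered. By the symmetry $(x,\phi)\mapsto(-x,-\phi)$, there are also points $\beta_\eps\to\beta$ with $(\beta-\beta_\eps)/\eps^{2/3}\to\infty$ such that the solutions with $\hat\phi(c_+)\in[0,\pi/2]$ satisfy
\begin{equation}\label{eq:right}
\hat\chi(\beta_\eps)=S(\beta_\eps)-S(\beta)+\pi/4+o(1).
\end{equation}

\smallskip
\textbf{Step \#3 (The interior of a well).}
We claim that $b/(A-\tau)\to0$ uniformly on $I_\eps=[\alpha_\eps,\beta_\eps]$.

First, $\sup_jv_j\to0$. Indeed, a lower bound on $v_j$ gives lower bounds on $|Q_j|$ and $M_j$, because $A'\in L^1$ and $v_j\le\int_0^{M_j}\mathfrak n$. This is incompatible with \eqref{eq:cell} for small $\eps$. The claim thus holds on compact subsets of $I$.

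Next let $x=\alpha+d$ and fix $\delta\in(0,\frac14)$. For small $d$, the variation of $A$ on each subinterval of $[\alpha,\alpha+2d]$ of length $\delta d$ lies between $\frac12A'(\alpha)\delta d$ and $2A'(\alpha)\delta d$. If also $d/\eps^{2/3}$ is large, \eqref{eq:cell} shows that no cell contains such a subinterval. The cell of $x$ and its two neighbors then lie within $2\delta d$ of $x$, and so
\[
b(x)\le8A'(\alpha)\delta d\le16\delta\,(A(x)-\tau).
\]
The argument at $\beta$ is the same, and the claim follows.

Consequently, for fixed $m_0$ and small $\eps$, the interval $I_\eps$ lies in a high run, and $\kappa_m=0$ on it for $m<m_0$. The function $\kappa_*$ is integrable, independent of $\eps$, and supported where $p$ is bounded below. The Riemann--Lebesgue lemma gives $e_\eps:=\sup_{J\subset I}|\int_J\kappa_*\me^{2\mi S}|\to0$, the supremum being over intervals. Moreover,
\[
\Big|\int_J\kappa_*\me^{2\mi S}\Big|\le\Big(e_\eps^{1/2}\int_J|\kappa_*|\Big)^{2/3}.
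\]
Lemmas~\ref{lem:young} and~\ref{lem:key} now give, with an absolute constant $C_0$,
\begin{equation}\label{eq:inside}
|[\chi-S]_{I_\eps}|\le C_0(\omega^{2/3}+\omega)+o(1),\qquad \omega=\sum_{m\ge m_0}H_m(\tau).
\end{equation}

\smallskip
\textbf{Step \#4 (Convergence in measure).}
Fix $\eta>0$ so small that $C_0(\eta^{2/3}+\eta)<\eta^{1/2}$. Let $Z_\eps$ be the set of levels at which either $\omega>\eta$, or $\Phi_I/\eps-\pi/2$ is within $\eta^{1/2}$ of $\pi\ZZ$ for some well. By \eqref{eq:hm} and \eqref{eq:equi},
\begin{equation}\label{eq:bad}
\limsup_{\eps\downarrow0}|Z_\eps|\le CV\big(\eta^{-1}2^{-m_0/8}+\eta^{1/2}\big).
\end{equation}
Let $\tau$ be regular, let $\eps$ be small in terms of $\tau,\eta,m_0$, and suppose that $\tau\notin Z_\eps$. By \eqref{eq:left}--\eqref{eq:inside}, the value of $\chi-\hat\chi$ at $\beta_\eps$ differs from $\Phi_I/\eps-\pi/2$ by less than $\eta^{1/2}$. It therefore lies strictly between $\pi(N_I-1)$ and $\pi N_I$. The map $\chi\mapsto\phi$ is increasing and commutes with translation by $\pi$, so the same holds for $\phi-\hat\phi$. By (P1), it holds at every $x$.

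Taking $\hat\phi(c_+)=0$ and then $\hat\phi(c_+)=\pi/2$, we obtain
\[
\phi(c_-)\in[-\pi/2,0]\quad\Longrightarrow\quad\phi(c_+)\in\pi N_I+(-\pi/2,0).
\]
Apply this to $\phi_-$, shifted by multiples of $\pi$, in each well in turn. To the right of the last well, $\phi_-\in\pi\cN^{\mathrm{well}}+(-\pi/2,0)$ and $\phi_+\in(0,\pi/4]$. Hence $\cN(\tau)=\cN^{\mathrm{well}}(\tau)$.

By dominated convergence, the measure of $\{\cN\ne\cN^{\mathrm{well}}\}\setminus Z_\eps$ tends to zero. Letting $m_0\to\infty$ and then $\eta\downarrow0$ in \eqref{eq:bad}, we conclude that $|\{\cN\ne\cN^{\mathrm{well}}\}|\to0$.

\smallskip
\textbf{Step \#5 (Uniform integrability).}
Since $|\cN^{\mathrm{well}}-\Phi/(\pi\eps)|\le\mathfrak n$, it remains to show that the right side of \eqref{eq:pointwise} is uniformly integrable as $\eps$ varies. The term $H_*$ does not depend on $\eps$. By \eqref{eq:hm}, it suffices to treat $n_c$ and each $H_m$ separately.

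For $Z\subset(0,M)$, let $f_Z$ be the centered Hardy--Littlewood maximal function of the indicator of $Z$. By \eqref{eq:chi} and \eqref{eq:supp},
\[
\int_Z|\kappa_m|\,\dif\tau\le C|A'|f_Z(A).
\]
Similarly, $|Z\cap[t_j,M_j]|\le10b_jf_Z(A(x))$ for every $x\in Q_{j-1}\cup Q_j\cup Q_{j+1}$. Average the latter inequality against $|A'|\,\dif x/b_j$ and sum over $j$. Together these bounds give
\[
\int_Z(n_c+H_m)\,\dif\tau\le C\int f_Z(A)|A'|\,\dif x=C\int f_Z\,\mathfrak n\,\dif\tau .
\]
The right side is independent of $\eps$. It tends to zero with $|Z|$, since $0\le f_Z\le1$ and $f_Z\to0$ in measure by the maximal inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
Remove one copy of each purely imaginary eigenvalue from the left side of the inequality in Lemma~\ref{lem:trace}. By Lemma~\ref{lem:match}, what remains is at most $\int_0^M(\Phi/(\pi\eps)-\cN)\,\dif\tau$, and this tends to zero by Proposition~\ref{prop:wells}. Each eigenvalue in (a) retains at least half its multiplicity, so (a) follows. For a single-lobe potential, $\cN^{\mathrm{well}}=\cN^\wkb$, and (b) follows from \eqref{eq:match}.
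\end{proof}

\section{Analytic Klaus--Shaw potentials and the Gaussian case}\label{sec:analytic}

In this section $\eps=\eps_N$, and constants may depend on the potential.

\subsection{Upper bounds}
The first estimate in \eqref{eq:rates} follows from Theorems~\ref{thm:ac}(b) and~\ref{thm:ks}. For the second, fix $\eta>0$ and put $\delta=\eta\sqrt\eps$. For $2\delta\le\tau\le M-\delta$, set
\[
\sigma=\tau-\delta,\qquad u=\tau/\delta\ge2,\qquad U=\{A>\tau\},\qquad P=\frac1\eps\int_Up(x,\sigma)\,\dif x .
\]
At level $\sigma$, the function $\mu$ has two monotone branches on $U$, with values in $[(2u)^{-1/2},1]$. Hence $\int_U|\kappa|\le C\ln u$. Using \eqref{eq:crude} on $U$ and (P2) outside, we get
\[
\pi\cN(\sigma)\ge P-C\ln u .
\]
At level $\tau$, we use (P3) outside $U$, and on $U$ we compare with the larger potential $(A^2+\tau^2-\sigma^2)^{1/2}$. For that potential the increment of $S$ is $P$, and $\mu\ge1/(3\sqrt u)$. Thus (P1) and \eqref{eq:crude} give
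\[
\pi\cN(\tau)\le P+C\ln u .
\]
On $U$, both $p(\cdot,\sigma)-p(\cdot,\tau)$ and $p(\cdot,\tau-2\delta)-p(\cdot,\sigma)$ are at least $\tau\delta/(4M)$. Therefore
\[
\frac{\Phi(\tau)}\eps+\frac{|U|\eta^2u}{4M}\le P\le\frac{\Phi(\tau-2\delta)}\eps-\frac{|U|\eta^2u}{4M}.
\]

For small $\eps$, we have $|U|\eta^2u/(4M)\ge C\ln u$ over the whole range of $\tau$. Indeed, $|U|\to\infty$ as $\tau\downarrow0$, so this holds for $\tau$ below some $\tau_*(\eta)>0$. For $\tau\ge\tau_*$, it follows from $u\asymp\delta^{-1}$ and $|U|\ge c\sqrt\delta$. Hence
\begin{equation}\label{eq:bracket}
\pi\eps\,\cN(\tau-\delta)\ge\Phi(\tau),\qquad \pi\eps\,\cN(\tau)\le\Phi(\tau-2\delta).
\end{equation}
If $\tau_k^\wkb\ge3\delta$, the first inequality at $\tau=\tau_k^\wkb-\delta$ gives $\tau_k>\tau_k^\wkb-2\delta$. If $\tau_k\ge3\delta$, the second at $\tau=\tau_k-\delta$ gives $\tau_k^\wkb>\tau_k-3\delta$. Since both numbers are positive, $|\tau_k-\tau_k^\wkb|\le3\eta\sqrt\eps$ in all cases. As $\eta$ is arbitrary, \eqref{eq:rates} is proved.

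\subsection{Optimality}
We first produce large errors by cutting off a potential and attaching a short, low shelf on each side.

\begin{lemma}\label{lem:shelf}
Let $B$ satisfy Assumption~\ref{ass:ks}, and let $X>0$. There is $c>0$ such that, for every large $N$, one can choose $r\in(0,1)$ and $X'>X$ for which the potential
\[
B_N=B\cdot\big((1-r)\mathbf 1_{[-X,X]}+r\mathbf 1_{[-X',X']}\big),
\]
with $\eps=\|B_N\|_1/(\pi N)$, satisfies
\[
\sum_k|\tau_k-\tau_k^\wkb|\ge c,\qquad \tau_{N-1}-\tau_{N-1}^\wkb\ge cN^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\eta=B(X)$, and define $\eps$ by $\int_{-X}^XB=\pi\eps(N-\frac12)$. Put $s=c_0\sqrt\eps$ and $r=s/\eta$, where $c_0>0$ is small and fixed below. Define $X'$ by $r\int_X^{X'}B=\pi\eps/4$. For large $N$ this is possible with $X'-X\le\eps/s$, because $B$ is continuous and $\pi/4<1$. Then $\|B_N\|_1=\pi\eps N$, as required. Theorem~\ref{thm:ks} applies to $B_N$, and $\Theta=2\phi_-(0)$ by evenness.

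Since $B_N\le s$ on the shelves, $\Phi(s)<\pi\eps(N-\frac12)$. Thus $\tau_{N-1}^\wkb<s$. Now take $\tau=2s$. The angle $\theta=\phi_-+\pi/4\ge0$ satisfies
\[
\eps\theta'=B_N-\tau\sin2\theta\ge B_N-4s\theta,
\]
so $\theta(-X)\ge\me^{-4}\pi/4$. On $[-X,0]$, we have $\mu=1+O(s)$, $\int|\kappa|=O(s)$, and $p\ge B-\tau^2/\eta$. By \eqref{eq:chi},
\[
\phi_-(0)\ge\frac\pi2(N-1)+\frac{\pi\me^{-4}}4-\frac{4c_0^2X}{\eta}-O(s).
\]
For small $c_0$ and large $N$, this gives $\Theta(2s)>\pi(N-1)$. Hence $\tau_{N-1}>2s$, which proves the second inequality.

Next let $\eta/4\le\tau\le\eta/2$. On the left shelf, $\theta$ cannot cross $\frac12\arcsin(s/\tau)$ upward, so $\phi_-(-X)=-\pi/4+O(s)$. The definition of $\chi$ on $[-X,0]$ then gives
\[
\chi(-X)=-\frac\pi4-\frac12\arcsin\frac\tau\eta+O(s).
\]
By \eqref{eq:chi}, $1=(\eps/p)(\chi'+\kappa\sin2\chi)$. Inserting this factor and integrating by parts shows that $\int_{-X}^0\kappa\sin2\chi=O(\eps)$. Therefore, uniformly in $\tau$,
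\[
2\chi(0)=\frac{\Phi(\tau)}\eps-\frac\pi2-\arcsin\frac\tau\eta+o(1).
\]
Now $\Theta=k\pi$ exactly when $2\chi(0)=k\pi$. So at least $cN$ of the $\tau_k$ lie in $[\eta/4,\eta/2]$, and each of them satisfies $\Phi(\tau_k)-\Phi(\tau_k^\wkb)\ge\eps/5$. On $[\eta/8,3\eta/4]$, the function $\Phi$ is Lipschitz and independent of $N$ for large $N$. Each of these errors is thus at least $c\eps$, which proves the first inequality.
\end{proof}

\begin{note}[Jumps]\label{note:jump}
The last paragraph applies equally with no shelf. For the fixed potential $B\mathbf 1_{[-X,X]}$, the sum of the errors is therefore bounded away from zero as $N\to\infty$.
\end{note}

\begin{proof}[Proof of \eqref{eq:lower}]
We construct entire potentials $A_j$ satisfying Assumption~\ref{ass:ks}, radii $\varrho_j>0$, and increasing integers $N_j$. Start with $A_1=\me^{-x^2}$ and $\varrho_1=1$.

Given $A_j$ and $\varrho_j$, choose $X\ge2j$ with $\int_{|x|>X}A_j<\varrho_j/4$, and apply Lemma~\ref{lem:shelf} to $B=A_j$. Since $\delta_N\to0$, we can choose $N=N_j$, larger than all earlier choices, so that $B_N$ satisfies \eqref{eq:lower}. For an integer $n\ge2$, put
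\[
A_{j+1}(x)=A_j(x)\Big((1-r)\me^{-(x/X)^{2n}}+r\me^{-(x/X')^{2n}}\Big).
\]
This function is entire, positive, even, single-lobe, and at most $A_j$ on $\RR$. It has the same second-order Taylor polynomial at $0$ as $A_j$. As $n\to\infty$, it tends to $B_N$ in $L^1$, and to $A_j$ uniformly on the complex disc $|x|\le j$.

By the continuity noted in \S\ref{ssec:ks}, we may fix $n$ so that $A_{j+1}$ satisfies \eqref{eq:lower} at $N=N_j$ and
\[
\|A_{j+1}-A_j\|_1<\varrho_j/2,\qquad \max_{x\in\mathbb C,\ |x|\le j}|A_{j+1}(x)-A_j(x)|<2^{-j}.
\]
By the same continuity, there is $\varrho_{j+1}\in(0,\varrho_j/2]$ such that \eqref{eq:lower} holds at $N=N_j$ for every smooth single-lobe potential within $L^1$ distance $\varrho_{j+1}$ of $A_{j+1}$.

The $A_j$ converge in $L^1$, and locally uniformly in $\mathbb C$, to an entire function $A$. It is even and single-lobe, with $0\le A\le\me^{-x^2}$, $A(0)=1$, and $A''(0)=-2$. It is positive, since otherwise it would vanish on a half line. Finally, $\|A-A_{j+1}\|_1<\sum_{l>j}\varrho_l/2\le\varrho_{j+1}$, so \eqref{eq:lower} holds at every $N_j$. This completes the proof of Theorem~\ref{thm:rates}.
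\end{proof}

\subsection{The Gaussian}\label{ssec:gauss}
The trace inequality alone shows that \eqref{eq:conj} fails in the mean for the potential that suggested it.

\begin{proposition}\label{prop:gauss}
Let $A=\me^{-x^2}$. There is $c>0$ such that, for all large $N$,
\[
\frac1N\sum_k(\tau_k^\wkb-\tau_k)\ge cN^{-2}\sqrt{\ln N}.
\]
\end{proposition}

\begin{proof}
With $T=\ln(1/\tau)$, the substitution $x^2=T(1-u)$ gives
\[
-\Phi'(\tau)=\rho(T):=\int_0^1\frac{f(Tu)\,\dif u}{\sqrt{u(1-u)}},\qquad f(s)=\sqrt{\frac{s}{\me^{2s}-1}} .
\]
The function $f$ has negative derivative and decays exponentially. Hence $\rho'<0$, and for $T\ge1$ we have $\rho\asymp T^{-1/2}$ and $-\rho'\ge cT^{-3/2}$.

Define $t(z)$ on $[0,\sqrt\pi]$ by $\Phi(t(z))=\sqrt\pi-z$. Then $t''=\rho'/(t\rho^3)$, where $\rho$ is evaluated at $\ln(1/t)$. Thus $t$ is concave, and $-t''\ge c/t$ when $t\le1/\me$. For small $z$, integrating $-\Phi'$ over $[t/2,t]$ gives $z\ge ct/\sqrt{\ln(1/t)}$. Concavity gives $t\ge z/\sqrt\pi$, and so $t\le Cz\sqrt{\ln(1/z)}$.

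Let $d=\pi\eps_N=\sqrt\pi/N$. The WKB values are $t((j-\frac12)d)$ for $j=1,\dots,N$. Lemma~\ref{lem:trace} gives $\sum\tau_k\le d^{-1}\int_0^{\sqrt\pi}t\,\dif z$. By the error formula for the midpoint rule,
\[
\sum_k(\tau_k^\wkb-\tau_k)\ge\frac{d^2}{24}\sum_{j=1}^N\inf_{((j-1)d,\,jd)}(-t'')\ge c\sum_{j\le\sqrt N}\frac{d}{j\sqrt{\ln N}}\ge\frac{c'\sqrt{\ln N}}N. \qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discuss}

\subsection{The conjecture and the semiclassical limit}
For the Gaussian, the rate \eqref{eq:conj} is correct for eigenvalues bounded away from the origin \cite{FK}. Proposition~\ref{prop:gauss} shows that it is not uniform in $k$. Theorem~\ref{thm:rates} shows that analyticity and exponential decay alone guarantee exactly the rates \eqref{eq:rates}. In particular, the largest error can be much greater than $\eps$, although the sum of all errors tends to zero.

In the trace formula for \eqref{eq:nls}, an eigenvalue $\lambda$ accounts for mass $4\eps\im\lambda$. By Theorem~\ref{thm:bv}, the $N$ solitons of zero velocity predicted by \eqref{eq:bs} account for all of the mass $\|A\|_2^2$ except at most $C\eps V$. This holds for every nonnegative integrable datum of bounded variation. These are statements about the spectrum. They do not imply that the soliton ensemble and the true solution stay close for $t>0$.

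\subsection{Future directions}
The sign condition on $A$ enters through (P2). If $A$ changes sign, the angle $\Theta$ counts eigenvalues with signs, and cancellation can occur. It would be interesting to know whether \eqref{eq:main} remains true in that case, with complex eigenvalues matched to the WKB values. We have not attempted to find the best constant in \eqref{eq:main}.

\begin{thebibliography}{99}

\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak, Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$, \emph{Mat. Sb.} 73 (1967), 331--355.

\bibitem{CK} M.~Christ and A.~Kiselev, WKB asymptotic behavior of almost all generalized eigenfunctions for one-dimensional Schr\"odinger operators with slowly decaying potentials, \emph{J. Funct. Anal.} 179 (2001), 426--447.

\bibitem{ELP} D.~M. Elton, M.~Levitin, and I.~Polterovich, Eigenvalues of a one-dimensional Dirac operator pencil, \emph{Ann. Henri Poincar\'e} 15 (2014); arXiv:1303.2185.

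\bibitem{EJLM} N.~M. Ercolani, S.~Jin, C.~D. Levermore, and W.~D. MacEvoy, The zero-dispersion limit for the odd flows in the focusing Zakharov--Shabat hierarchy, \emph{Int. Math. Res. Not.} (2003); arXiv:nlin/0302003.

\bibitem{FT} L.~D. Faddeev and L.~A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.

\bibitem{FHK} S.~Fujii\'e, N.~Hatzizisis, and S.~Kamvissis, Semiclassical WKB problem for the non-self-adjoint Dirac operator, arXiv:2603.09204 (2026).

\bibitem{FK} S.~Fujii\'e and S.~Kamvissis, Semiclassical WKB problem for the non-self-adjoint Dirac operator with analytic potential, \emph{J. Math. Phys.} 61 (2020); arXiv:1904.05697.

\bibitem{HK1} N.~Hatzizisis and S.~Kamvissis, Semiclassical WKB problem for the non-self-adjoint Dirac operator with a decaying potential, \emph{J. Math. Phys.} 62 (2021); arXiv:2003.13584.

\bibitem{HK2} N.~Hatzizisis and S.~Kamvissis, Semiclassical WKB problem for the non-self-adjoint Dirac operator with a multi-humped decaying potential, \emph{Asymptot. Anal.} 137; arXiv:2106.07253.

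\bibitem{KMM} S.~Kamvissis, K.~D. T.-R. McLaughlin, and P.~D. Miller, \emph{Semiclassical Soliton Ensembles for the Focusing Nonlinear Schr\"odinger Equation}, Princeton University Press, 2003.

\bibitem{KLL} Y.~Kim, L.~Lee, and G.~D. Lyng, The WKB approximation of semiclassical eigenvalues of the Zakharov--Shabat problem, arXiv:1310.4145 (2013).

\bibitem{KS1} M.~Klaus and J.~K. Shaw, Purely imaginary eigenvalues of Zakharov--Shabat systems, \emph{Phys. Rev. E} 65 (2002), 036607.

\bibitem{KS2} M.~Klaus and J.~K. Shaw, On the eigenvalues of Zakharov--Shabat systems, \emph{SIAM J. Math. Anal.} 34 (2003), 759--773.

\bibitem{L} T.~Lyons, Differential equations driven by rough signals (I): an extension of an inequality of L.~C. Young, \emph{Math. Res. Lett.} 1 (1994), 451--464.

\bibitem{M} P.~D. Miller, Some remarks on a WKB method for the nonselfadjoint Zakharov--Shabat eigenvalue problem with analytic potentials and fast phase, \emph{Physica D} 152--153 (2001), 145--162.

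\bibitem{OSTTW} R.~Oberlin, A.~Seeger, T.~Tao, C.~Thiele, and J.~Wright, A variation norm Carleson theorem, \emph{J. Eur. Math. Soc.} 14 (2012); arXiv:0910.1555.

\bibitem{SY} J.~Satsuma and N.~Yajima, Initial value problems of one-dimensional self-modulation of nonlinear waves in dispersive media, \emph{Prog. Theor. Phys. Suppl.} 55 (1974), 284--306.

\bibitem{Y} L.~C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} 67 (1936), 251--282.

\bibitem{ZS} V.~E. Zakharov and A.~B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, \emph{Sov. Phys. JETP} 34 (1972), 62--69.

\end{thebibliography}

\end{document}
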